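\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{roadmap}[theorem]{Roadmap}
\newtheorem{example}[theorem]{Example}

\newcommand{\RRR}{\mathrel{\mathcal{R}}}
\newcommand{\LLL}{\mathrel{\mathcal{L}}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}

\title{Semigroups of left inverse quotients without straightness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subsemigroup $S$ of an inverse semigroup $Q$ is a \emph{left I-order} in $Q$ if $Q=\{a^{-1}b: a,b\in S\}$. Gould and Schneider characterised the left I-orders that are \emph{straight}, using two auxiliary binary relations. We remove the hypothesis of straightness: the semigroups of left I-quotients of any semigroup $S$ correspond bijectively to the preorders on pairs that satisfy three conditions. We then prove that an auxiliary relation is unavoidable, with or without straightness. Being a left I-order is NP-complete for finite semigroups and complete analytic for countable ones, and is not expressible by any set of first-order axioms. We also answer a question of Gould and Schneider, by giving a left I-order in a proper inverse semigroup that is not straight there, nor in any other inverse semigroup.
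\end{abstract}

\maketitle

\section{Introduction}

The model for all results on semigroups of quotients is the theorem of Ore and Dubreil (see \cite{CP}). It says that $S$ has a group of left quotients precisely when $S$ is cancellative and \emph{right reversible}, meaning that $Sb\cap Sc\neq\emptyset$ for all $b,c\in S$. In 1953 Clifford \cite{Clifford} passed from groups to inverse monoids. He built a bisimple inverse monoid of fractions from any right cancellative monoid with the (LC) condition, which asks that each $Sb\cap Sc$ be a principal left ideal. The notion behind both constructions was isolated by Ghroda and Gould \cite{GG}.

\begin{definition}
A subsemigroup $S$ of an inverse semigroup $Q$ is a \emph{left I-order} in $Q$, and $Q$ is a \emph{semigroup of left I-quotients} of $S$, if each $q\in Q$ equals $a^{-1}b$ for some $a,b\in S$. If $a$ and $b$ can always be chosen $\mathcal R$-related in $Q$, then $S$ is \emph{straight} in $Q$. An abstract semigroup is a \emph{(straight) left I-order} if it is one in some $Q$.
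\end{definition}

Ghroda and Gould treated left ample semigroups, and determined when two semigroups of straight left I-quotients of $S$ are isomorphic over $S$. Ghroda described the left I-orders in primitive inverse semigroups \cite{G1} and in bisimple inverse $\omega$-semigroups \cite{G2}. The most general result known to us is due to Gould and Schneider \cite[Theorem 3.7]{GS}. It states that $S$ is a \emph{straight} left I-order if and only if it carries a left congruence $\mathcal R'$ and a preorder $\leq_l$, inducing a meet semilattice, which satisfy six further conditions (M1)--(M6). Schneider's thesis \cite{Thesis} has a second characterisation of the same class, using two binary relations and a ternary one. An example of a non-straight left I-order, credited to Kambites, appears in \cite{GS}, and that paper closes by asking whether non-straight left I-orders exist in proper inverse semigroups.

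Our first aim is to characterise \emph{all} left I-orders. Theorem~\ref{main} does this with one preorder on pairs of elements and three conditions, and it also classifies the semigroups of left I-quotients of $S$ up to isomorphism over $S$.

One would most like to go further and have conditions on the multiplication of $S$ alone. Such conditions exist for left orders in groups. Schein \cite{Schein} gave an infinite list of them for embeddability in an inverse semigroup. Our second aim is to show that for left I-orders, straight or not, no first-order list exists, whether finite or infinite (Theorem~\ref{hard}).

In Section~\ref{sec:obs} we answer the question from \cite{GS}, and see that straightness is a real restriction even on abstract semigroups. Section~\ref{sec:general} is devoted to Theorem~\ref{main}, and Section~\ref{sec:hard} to Theorem~\ref{hard}.

For background on semigroups we refer to \cite{Howie}. The natural partial order of an inverse semigroup is written $\leq$; it is compatible with multiplication and inversion. Throughout, $S^1$ is $S$ with a \emph{new} identity adjoined, even if $S$ is a monoid, and if $S\subseteq Q$ we regard $S^1$ as a submonoid of $Q^1$. Results of \cite{GS} are numbered as in the arXiv version.

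\section{Observations on left I-orders: straightness and Green's relations}\label{sec:obs}

We start with a known obstruction to straightness.

\begin{lemma}[{\cite[Lemma 2.6]{GG}}]\label{rev}
If $bc^{-1}=u^{-1}v$ and $u\RRR v$ in an inverse semigroup, then $ub=vc$. Consequently, every straight left I-order is right reversible.
\end{lemma}

Recall that an inverse semigroup is \emph{proper}, or $E$-unitary, if $q$ is idempotent whenever $qe$ and $e$ are.

\begin{theorem}\label{proper}
There is a left I-order $S$ in a proper inverse monoid $Q$ such that:
\begin{enumerate}[(i)]
\item $S$ is not a straight left I-order in $Q$, nor in any other inverse semigroup;
\item $S$ has a semigroup of left I-quotients $Q'\not\cong Q$ such that $Q$ and $Q'$ induce the same preorders $\leq_{\mathcal R}$ and $\leq_{\mathcal L}$ on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be the semilattice, under intersection, of those subsets of $\{0,1\}^{\Z}$ that depend on only finitely many coordinates. Let $\theta$ be the shift, $(\theta y)_i=y_{i-1}$. Let $Q=Y\times\Z$ with
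\[(A,m)(B,n)=(A\cap\theta^mB,\ m+n).\]
This semidirect product is an inverse monoid with $(A,m)^{-1}=(\theta^{-m}A,-m)$. Its idempotents are the elements $(A,0)$, so it is proper.

For a word $w\in\{0,1\}^m$, let $Z_w$ be the set of sequences $y$ with $y_0\cdots y_{m-1}=w$. Put
\[S=\{(A,m)\in Q:\ m\geq1\text{ and }A\supseteq Z_w\text{ for some }w\in\{0,1\}^m\}.\]
If $w$ has length $m$ then $Z_w\cap\theta^mZ_{w'}=Z_{ww'}$, so $S$ is a subsemigroup. Given $(C,k)\in Q$, choose $m,n\geq 1$ with $n-m=k$, and set
\[A=\theta^mC\cup Z_{0^m},\qquad B=\theta^mC\cup Z_{1^n}.\]
Then $(A,m),(B,n)\in S$. As $Z_{0^m}$ and $Z_{1^n}$ are disjoint,
\[(A,m)^{-1}(B,n)=(\theta^{-m}(A\cap B),\,n-m)=(C,k).\]
Thus $S$ is a left I-order in $Q$.

(i) Suppose that $(D,m+1)$ lies in both $S(Z_0,1)$ and $S(Z_1,1)$. Then $D\subseteq\theta^mZ_0\cap\theta^mZ_1=\emptyset$, whereas elements of $S$ have non-empty first component. So $S$ is not right reversible, and Lemma~\ref{rev} applies.

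(ii) The ideal $N=\{\emptyset\}\times\Z$ misses $S$, so $S$ is also a left I-order in the Rees quotient $Q'=Q/N$. This has a zero, and $Q$ does not. For $a,b\in S$, each of the equations $a=bb^{-1}a$ and $a=ab^{-1}b$ holds in $Q'$ exactly when it holds in $Q$, because $a\notin N$.
\end{proof}

By (ii), the relations $\mathcal R'$ and $\leq_l$ of \cite{GS} do not determine $Q$ once straightness is dropped. When $S$ is straight, on the other hand, a single equivalence relation already determines both of them.

\begin{lemma}\label{onerel}
Let $S$ be straight in $Q$ and let $a,b\in S$. With Green's relations taken in $Q$:
\begin{enumerate}[(i)]
\item $a\leq_{\mathcal L}b$ if and only if $a\LLL xb$ for some $x\in S$;
\item $a\RRR b$ if and only if $\{x\in S:xa\LLL a\}=\{x\in S:xb\LLL b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By straightness, every idempotent of $Q$ is $x^{-1}x$ for some $x\in S$ \cite[Lemma 2.1]{GS}. If $a\leq_{\mathcal L}b$, take $x^{-1}x=ba^{-1}ab^{-1}$; then $(xb)^{-1}xb=a^{-1}a$. The converse in (i) is clear. For (ii), note that $xa\LLL a$ if and only if $aa^{-1}\leq x^{-1}x$, and take in turn $x^{-1}x=aa^{-1}$ and $x^{-1}x=bb^{-1}$.
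\end{proof}

\section{The general case}\label{sec:general}

Fix a semigroup $S$ and put $\Sigma=S^1\times S^1$. We think of $(a,b)\in\Sigma$ as the fraction $a^{-1}b$, and accordingly write
\[(a,b)^\dagger=(b,a),\qquad (a,b)s=(a,bs)\quad(s\in S^1).\]
A semigroup $Q$ of left I-quotients of $S$ \emph{induces} the preorder on $\Sigma$ given by
\[(a,b)\preceq(c,d)\quad\text{if and only if}\quad a^{-1}b\leq c^{-1}d\text{ in }Q^1.\]
We shall identify the preorders that arise in this way. The following lemma shows that multiplication by $c^{-1}$ can be recovered from the order and multiplication by $c$.

\begin{lemma}\label{adj}
Let $r,t,c$ be elements of an inverse semigroup $M$. Then:
\begin{enumerate}[(i)]
\item $r=rcc^{-1}$ if and only if, for all $r'\in M$, $rc\leq r'c$ implies $r\leq r'$;
\item $r\leq tc^{-1}$ if and only if $r=rcc^{-1}$ and $rc\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
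(i) If $r=rcc^{-1}$ and $rc\leq r'c$, then $r\leq r'cc^{-1}\leq r'$. For the converse take $r'=rcc^{-1}$.

(ii) If $r=etc^{-1}$ with $e$ idempotent, then $rcc^{-1}=r$ and $rc=etc^{-1}c\leq t$. Conversely, the two conditions give $r=rcc^{-1}\leq tc^{-1}$.
\end{proof}

\begin{definition}\label{orepair}
Let $\preceq$ be any preorder on $\Sigma$, with associated equivalence $\approx$. For $p\in\Sigma$ and $c\in S^1$ we write $p\lhd c$, and say that $c$ \emph{cancels from} $p$, if
\[pc\preceq qc\ \text{ implies }\ p\preceq q\qquad\text{for all }q\in\Sigma.\]
We call $(u,v)\in\Sigma$ an \emph{Ore pair} for $(b,c)\in\Sigma$ if, for all $a\in S^1$ and $p\in\Sigma$,
\begin{align*}
p\preceq(ua,v)&\iff p\lhd c\ \text{ and }\ pc\preceq(a,b),\\
p\preceq(va,u)&\iff p\lhd b\ \text{ and }\ pb\preceq(a,c).
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Let $S$ be a semigroup and let $\preceq$ be a preorder on $S^1\times S^1$. Then $S$ has a semigroup of left I-quotients inducing $\preceq$ if and only if Conditions \textup{(I1)--(I3)} hold.
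\begin{itemize}
\item[(I1)] If $p\preceq q$, then $p^\dagger\preceq q^\dagger$ and $ps\preceq qs$ for all $s\in S$.
\item[(I2)] Every $(b,c)\in S^1\times S$ has an Ore pair in $S\times S$.
\item[(I3)] If $(1,a)\approx(1,b)$ then $a=b$, and if $(1,1)\approx(a,b)$ then $a=b=1$.
\end{itemize}
Two semigroups of left I-quotients of $S$ induce the same preorder if and only if they are isomorphic by a map fixing $S$ pointwise.
\end{theorem}

We deal first with necessity. Let $Q$ induce $\preceq$. Conditions (I1) and (I3) are immediate. Every element of $Q^1$ is represented by a pair in $\Sigma$, so Lemma~\ref{adj}(i) gives
\begin{equation}\label{meaning}
(x,y)\lhd c\iff x^{-1}y=x^{-1}ycc^{-1}.
\end{equation}
If $bc^{-1}=u^{-1}v$, then $(ua)^{-1}v=(a^{-1}b)c^{-1}$ and $(va)^{-1}u=(a^{-1}c)b^{-1}$. Hence, by Lemma~\ref{adj}(ii),
\begin{equation}\label{isore}
bc^{-1}=u^{-1}v\quad\text{implies that}\quad(u,v)\text{ is an Ore pair for }(b,c).
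\end{equation}
When $c\in S$ we have $bc^{-1}\in Q$, so such $u,v$ can be found in $S$. This proves (I2).

\begin{roadmap}\label{road}
For sufficiency, assume (I1)--(I3). Let $P=\Sigma/{\approx}$, write $[a,b]$ for the class of $(a,b)$, and let $\leq$ be the partial order induced by $\preceq$. By (I1), the involution $\dagger$ and the action of $S^1$ pass to $P$ and preserve $\leq$, and $\lhd$ passes to $P$ too.

Every $(b,c)\in\Sigma$ has an Ore pair. This follows from (I2), the symmetry of Definition~\ref{orepair}, and the fact that $(1,1)$ is an Ore pair for itself. We shall multiply by the rule
\begin{equation}\label{mult}
[a,b][c,d]=[ua,vd],\qquad\text{where $(u,v)$ is an Ore pair for $(b,c)$.}
\end{equation}

To avoid computing with representatives, we use the familiar device of two commuting families of operators, one for each side. These are set up in Lemmas~\ref{circ} and~\ref{commute}. Lemma~\ref{monoid} shows that $P$ is a monoid, Lemma~\ref{inverse} that it is inverse, and Lemma~\ref{finish} that $P=Q^1$ for a suitable $Q$.
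\end{roadmap}

Operators on $P$ are written on the left. For $c\in S^1$ put
\[\rho_c[a,b]=[a,bc],\qquad\lambda_c[a,b]=[ac,b].\]
These maps preserve order, and $\lambda_cp=(\rho_cp^\dagger)^\dagger$.

\begin{lemma}\label{circ}
For each $c\in S^1$ there is an order-preserving map $\rho_c^\circ:P\to P$ such that
\begin{equation}\label{galois}
p\leq\rho_c^\circ q\iff p\lhd c\ \text{ and }\ \rho_cp\leq q.
\end{equation}
It is given by $\rho_c^\circ[a,b]=[ua,v]$, for any Ore pair $(u,v)$ for $(b,c)$.
\end{lemma}

\begin{proof}
By Definition~\ref{orepair}, the elements below $[ua,v]$ are exactly the $p$ with $p\lhd c$ and $\rho_cp\leq[a,b]$. This set depends only on $c$ and the class $[a,b]$, and it grows with $[a,b]$. An element of a poset is determined by the set of elements below it.
\end{proof}

Define $\lambda_c^\circ p=(\rho_c^\circ p^\dagger)^\dagger$. Then $\rho_1^\circ$ and $\lambda_1^\circ$ are the identity map, and
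\begin{equation}\label{galois2}
p\leq\lambda_b^\circ q\iff p^\dagger\lhd b\ \text{ and }\ \lambda_bp\leq q.
\end{equation}

\begin{lemma}\label{commute}
For all $b,c\in S^1$, each of $\lambda_b,\lambda_b^\circ$ commutes with each of $\rho_c,\rho_c^\circ$.
\end{lemma}

\begin{proof}
Clearly $\lambda_b$ commutes with $\rho_c$. If $(u,v)$ is an Ore pair for $(y,c)$, then
\[\rho_c^\circ\lambda_b[x,y]=[uxb,v]=\lambda_b\rho_c^\circ[x,y].\]
So $\lambda_b$ commutes with $\rho_c^\circ$. Conjugating by $\dagger$ shows that $\lambda_b^\circ$ commutes with $\rho_c$.

It remains to consider $\lambda_b^\circ$ and $\rho_c^\circ$. We claim that
\begin{equation}\label{claim}
\text{if }p\lhd c,\text{ then }\quad p^\dagger\lhd b\iff(\rho_cp)^\dagger\lhd b.
\end{equation}
Suppose that $p^\dagger\lhd b$. By \eqref{galois2} we have $p\leq\lambda_b^\circ\lambda_bp$, so
\[\rho_cp\leq\rho_c\lambda_b^\circ\lambda_bp=\lambda_b^\circ\rho_c\lambda_bp.\]
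By \eqref{galois2} again, $(\rho_cp)^\dagger\lhd b$. Conversely, suppose that $(\rho_cp)^\dagger\lhd b$, and let $\lambda_bp\leq\lambda_bq$. Applying $\rho_c$ gives $\lambda_b\rho_cp\leq\lambda_b\rho_cq$. Cancelling $b$ gives $\rho_cp\leq\rho_cq$, and cancelling $c$ gives $p\leq q$. Thus $p^\dagger\lhd b$, and \eqref{claim} holds.

From \eqref{galois}, \eqref{galois2} and \eqref{claim} we obtain
\[p\leq\rho_c^\circ\lambda_b^\circ q\iff p\lhd c,\quad p^\dagger\lhd b\quad\text{and}\quad\lambda_b\rho_cp\leq q.\]
Replacing $(p,q,b,c)$ by $(p^\dagger,q^\dagger,c,b)$ gives an equivalent right-hand side, and turns the left-hand side into $p\leq\lambda_b^\circ\rho_c^\circ q$. So $\rho_c^\circ\lambda_b^\circ q$ and $\lambda_b^\circ\rho_c^\circ q$ have the same elements below them, and are equal.
\end{proof}

\begin{lemma}\label{monoid}
Rule \eqref{mult} makes $P$ a monoid with identity $1=[1,1]$. Multiplication preserves $\leq$ in each variable, and $(pq)^\dagger=q^\dagger p^\dagger$.
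\end{lemma}

\begin{proof}
Let $(u,v)$ be an Ore pair for $(b,c)$. Then $(v,u)$ is one for $(c,b)$, so $\rho_b^\circ[d,c]=[vd,u]$, that is, $\lambda_b^\circ[c,d]=[u,vd]$. Therefore
\begin{equation}\label{both}
\rho_d\rho_c^\circ[a,b]=[ua,vd]=\lambda_a\lambda_b^\circ[c,d].
\end{equation}
The left side shows that $[ua,vd]$ does not depend on the Ore pair or on the representative of $[a,b]$, and that it is monotone in $[a,b]$. The right side does the same for $[c,d]$. Both sides together show that $[1,1]$ is an identity. By Lemma~\ref{commute},
\[([a,b]q)[c,d]=\rho_d\rho_c^\circ\lambda_a\lambda_b^\circ q=\lambda_a\lambda_b^\circ\rho_d\rho_c^\circ q=[a,b](q[c,d]).\]
Finally, $[d,c][b,a]=[vd,ua]=[ua,vd]^\dagger$.
\end{proof}

For $c\in S^1$ put $\hat c=[1,c]$. By \eqref{both} we have $p\hat c=\rho_cp$ and $p\hat c^\dagger=\rho_c^\circ p$. Hence $c\mapsto\hat c$ is a monoid morphism, $[a,b]=\hat a^\dagger\hat b$, and \eqref{galois} becomes
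\begin{equation}\label{galois3}
p\leq q\hat c^\dagger\iff p\lhd c\ \text{ and }\ p\hat c\leq q.
\end{equation}

\begin{lemma}\label{inverse}
The monoid $P$ is inverse, with $p^{-1}=p^\dagger$, and $\leq$ is its natural partial order.
\end{lemma}

\begin{proof}
Write $e_c=\hat c\hat c^\dagger$, so that $e_c^\dagger=e_c$. Taking $p=\hat c^\dagger$ and $q=1$ in \eqref{galois3} gives $\hat c^\dagger\lhd c$ and $\hat c^\dagger\hat c\leq1$. Taking $p=e_c$ and $q=\hat c$ gives $e_c\lhd c$ and $e_c\hat c\leq1\hat c$, whence $e_c\leq1$. Taking $q=p\hat c$, we see that if $p\lhd c$ then $p\leq pe_c\leq p$. Thus
\begin{equation}\label{fix}
p\lhd c\quad\text{implies}\quad pe_c=p.
\end{equation}
In particular $\hat c^\dagger e_c=\hat c^\dagger$, and so $e_c\hat c=\hat c$.

Since $e_ae_b\leq e_a=\hat a\hat a^\dagger$, \eqref{galois3} gives $e_ae_b\lhd a$. By \eqref{fix}, $e_ae_be_a=e_ae_b$. The left side is fixed by $\dagger$, so $e_ae_b=e_be_a$. It follows that for any $p=\hat a^\dagger\hat b$,
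\[pp^\dagger p=\hat a^\dagger e_be_a\hat b=\hat a^\dagger e_ae_b\hat b=p\qquad\text{and}\qquad pp^\dagger=\hat a^\dagger e_b\hat a\leq\hat a^\dagger\hat a\leq1.\]
The same holds with $p^\dagger$ in place of $p$. So $P$ is regular and $p^\dagger$ is an inverse of $p$.

Let $f$ be idempotent. Then so is $f^\dagger$, and $f=(ff^\dagger)(f^\dagger f)\leq1$. Hence $f=ff^\dagger f\leq f^\dagger$, and applying $\dagger$ shows that $f=f^\dagger$. For idempotents $e,f$ we now have
\[ef=(ef)(ef)^\dagger(ef)=(ef)(fe)(ef)\leq fe,\]
and by symmetry $ef=fe$. Therefore $P$ is inverse.

If $p=eq$ with $e$ idempotent, then $p\leq q$ because $e\leq1$. Conversely, if $p\leq q$ then
\[p=pp^\dagger p\leq pp^\dagger q\leq pq^\dagger q\leq p,\]
so that $p=pp^{-1}q$.
\end{proof}

\begin{lemma}\label{finish}
The set $Q=\{[a,b]:a,b\in S\}$ is a semigroup of left I-quotients of $S$ inducing $\preceq$. Any other is isomorphic to $Q$ by a map fixing $S$ pointwise.
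\end{lemma}

\begin{proof}
By (I3) we may identify $c\in S^1$ with $\hat c$. The set $Q$ is closed under \eqref{mult} and $\dagger$, so it is an inverse subsemigroup of $P$. For $c\in S$, let $(u,v)\in S\times S$ be an Ore pair for $(1,c)$. Then $\hat c^\dagger=[1,1][c,1]=[u,v]\in Q$, and so also $\hat c\in Q$. Thus $S\subseteq Q$ and $P=Q\cup\{1\}$, while $1\notin Q$ by (I3). So $P=Q^1$. As $[a,b]=a^{-1}b$, the first claim follows from Lemma~\ref{inverse}.

Suppose that $T$ also induces $\preceq$. Then $[a,b]\mapsto a^{-1}b$ is a well-defined bijection $P\to T^1$ fixing $S^1$ and taking $Q$ onto $T$. By \eqref{isore}, the product \eqref{mult} may be computed with a pair $(u,v)$ such that $bc^{-1}=u^{-1}v$ in $T^1$. Then $(ua)^{-1}vd=a^{-1}b\,c^{-1}d$ in $T^1$, so the bijection is a morphism.
\end{proof}

Isomorphisms preserve inverses and the natural order, so this finishes the proof of Theorem~\ref{main}. The straight case is cut out by one further condition.

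\begin{corollary}\label{straight}
A semigroup $S$ is a straight left I-order if and only if some preorder on $S^1\times S^1$ satisfies \textup{(I1)--(I3)} and
\begin{itemize}
\item[(I4)] each $\approx$-class other than that of $(1,1)$ contains some $(u,v)\in S\times S$ with $(u,1)\lhd v$ and $(v,1)\lhd u$.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{meaning}, $(u,1)\lhd v$ says that $uu^{-1}\leq vv^{-1}$. So the two conditions in (I4) together say that $u\RRR v$ in $Q$.
\end{proof}

If $S$ is a monoid, its identity is an identity for every semigroup of left I-quotients of $S$. The proof of Theorem~\ref{main} then also works with $S$ in place of $S^1$ and with the second clause of (I3) deleted. We illustrate this form of the theorem by recovering Clifford's embedding \cite{Clifford}.

\begin{example}
Let $S$ be a right cancellative monoid with (LC). Declare $(a,b)\preceq(c,d)$ if $(a,b)=(xc,xd)$ for some $x\in S$. Then (I1) and the first clause of (I3) are clear, and right cancellation gives $p\lhd c$ for all $p$ and $c$.

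Given $b,c$, choose $u,v$ with $ub=vc$ and $Sb\cap Sc=Sub$. The solutions of $zb=yc$ are exactly the pairs $(z,y)=(wu,wv)$ with $w\in S$. Hence $(x,yc)\preceq(a,b)$ if and only if $(x,y)\preceq(ua,v)$. By symmetry $(u,v)$ is an Ore pair for $(b,c)$, so $S$ is a left I-order.
\end{example}

\section{The auxiliary relation cannot be removed}\label{sec:hard}

Both Theorem~\ref{main} and \cite[Theorem 3.7]{GS} ask for the existence of a relation with certain first-order properties. We now show that this feature is forced. We view the semigroups with underlying set $\N$ as points of the Polish space $\N^{\N\times\N}$ of multiplication tables, and follow the terminology of \cite{Kechris}.

\begin{theorem}\label{hard}
Let $\mathcal K$ be either the class of left I-orders or the class of straight left I-orders.
\begin{enumerate}[(i)]
\item Deciding from its multiplication table whether a finite semigroup lies in $\mathcal K$ is NP-complete.
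\item The members of $\mathcal K$ with underlying set $\N$ form a complete analytic set.
\item No set of first-order sentences axiomatises $\mathcal K$, even among countable semigroups. The same is true if the sentences may begin with universal quantifiers over relations.
\end{enumerate}
\end{theorem}

We shall encode a constraint problem in a small category with a zero adjoined. Semigroups of this general shape have been used before to prove that embedding problems are hard; see for instance \cite{GK}. In our case the difficulty lies in choosing the idempotents $aa^{-1}$ for $a\in S$.

\subsection{Semigroups built from constraints}

\begin{definition}
A \emph{constraint system} $\Phi=(X,K,\CCC)$ consists of a set $X$, a family $K$ of subsets of $X$, and a set $\CCC$ of partial maps from $X$ to $\{0,1\}$. We require that $K$ contain $\emptyset$ and all singletons, and be closed under taking subsets. For $\tau:X\to\{0,1\}$ and a partial map $f$, put
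\[A_\tau(f)=\{x\in\dom f:f(x)=\tau(x)\}.\]
We call $\tau$ a \emph{solution} of $\Phi$ if $A_\tau(\sigma)\in K$ for every $\sigma\in\CCC$.
\end{definition}

Take the disjoint union $I=K\sqcup\CCC\sqcup\{\infty\}$ as a set of objects. Put $\|V\|=V$ for $V\in K$, $\|\sigma\|=\dom\sigma$ for $\sigma\in\CCC$, and $\|\infty\|=X$. The semigroup $S(\Phi)$ consists of $0$ and the following arrows, where $j$ ranges over $K\sqcup\CCC$:
\begin{itemize}
\item $\iota(V,j)$, from $V$ to $j$, for each $V\in K$ with $V\subseteq\|j\|$;
\item $\omega(j,f)$, from $j$ to $\infty$, where $f$ is any map $j\to\{0,1\}$ if $j\in K$, and $f=j$ if $j\in\CCC$.
\end{itemize}
The non-zero products are
\[\iota(V,W)\,\iota(W,j)=\iota(V,j),\qquad\iota(V,j)\,\omega(j,f)=\omega(V,f|_V).\]
Under either bracketing, a product of three arrows is non-zero exactly when they are consecutive. The two values then agree, because restriction of maps is transitive. So $S(\Phi)$ is a semigroup.

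\begin{lemma}\label{yes}
If $\Phi$ has a solution, then $S(\Phi)$ is a straight left I-order.
\end{lemma}

\begin{proof}
Let $Q$ consist of $0$ and the triples $(i,A,j)\in I\times K\times I$ with $A\subseteq\|i\|\cap\|j\|$. Put $(i,A,j)(j,B,k)=(i,A\cap B,k)$, and let all other products be $0$. Then $Q$ is an inverse semigroup with $(i,A,j)^{-1}=(j,A,i)$.

Given a solution $\tau$, map
\[0\mapsto0,\qquad\iota(V,j)\mapsto(V,V,j),\qquad\omega(j,f)\mapsto(j,A_\tau(f),\infty).\]
Here $A_\tau(f)\in K$: for $j\in K$ this is closure under subsets, and for $j\in\CCC$ it is the definition of a solution. The map is a morphism, since $V\cap A_\tau(f)=A_\tau(f|_V)$. It is injective, since $f$ takes only two values and so is determined by $\dom f$ and $A_\tau(f)$.

The image contains $(A,A,j)$ whenever $A\in K$ and $A\subseteq\|j\|$; for $j=\infty$ use $\omega(A,\tau|_A)$. Now $(i,A,j)=(A,A,i)^{-1}(A,A,j)$ with $(A,A,i)\RRR(A,A,j)$, and $0=0^{-1}0$.
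\end{proof}

\begin{lemma}\label{no}
If $S(\Phi)$ is a left I-order, then $\Phi$ has a solution.
\end{lemma}

\begin{proof}
Let $S=S(\Phi)$ be a left I-order in $Q$. For $a\in S$ we have $0a^{-1}=(a0)^{-1}=0$ and similarly $a^{-1}0=0$, so $0$ is a zero of $Q$. The elements $e_V=\iota(V,V)$, for $V\in K$, are pairwise orthogonal idempotents. We shall use the following observation three times.

\smallskip
$(*)$ \emph{Let $y,y'\in S$ be arrows with sources $j,j'$, and let $q\in Q$ satisfy $q^{-1}y\neq0$ and $qy'\neq0$. Then $q=\iota(V,j)^{-1}\iota(V,j')$ for some $V\in K$ with $V\subseteq\|j\|\cap\|j'\|$.}
\smallskip

To see this, write $q=s^{-1}t$ with $s,t\in S$. Then $sy\neq0$ and $ty'\neq0$, so $s=\iota(V,j)$ and $t=\iota(W,j')$ for some $V,W\in K$. As $0\neq q=s^{-1}e_Ve_Wt$, we have $V=W$.

We now define $\tau$. Fix $x\in X$, and write $z_x=\iota(\emptyset,\{x\})$ and $e_x=e_{\{x\}}$. Let $y_{x,0}$ and $y_{x,1}$ be the two arrows from $\{x\}$ to $\infty$, indexed by their value at $x$. By $(*)$, each $y_{x,i}y_{x,i}^{-1}$ is either $z_x^{-1}z_x$ or $e_x$. They cannot both equal $z_x^{-1}z_x$, for then $z_xy_{x,0}=z_xy_{x,1}$ would give $y_{x,0}=y_{x,1}$. We may therefore choose $\tau(x)\in\{0,1\}$ such that
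\begin{equation}\label{tau}
y_{x,\tau(x)}\,y_{x,\tau(x)}^{-1}=e_x\neq z_x^{-1}z_x.
\end{equation}

Let $\sigma\in\CCC$ and $b=\omega(\sigma,\sigma)$. By $(*)$, $bb^{-1}=u^{-1}u$ where $u=\iota(V,\sigma)$ for some $V\in K$. It suffices to show that $A_\tau(\sigma)\subseteq V$.

Let $x\in A_\tau(\sigma)$, and put $t=\iota(\{x\},\sigma)$ and $q=tu^{-1}$. Then $tb=y_{x,\tau(x)}$, so by \eqref{tau}
\[qq^{-1}=tu^{-1}ut^{-1}=tbb^{-1}t^{-1}=e_x.\]
Thus $q\neq0$ and $q^{-1}e_x=q^{-1}$. Also $qe_V=q$, since $e_Vu=u$. By $(*)$, we have $q=\iota(W,\{x\})^{-1}\iota(W,V)$ for some $W\subseteq\{x\}\cap V$.

If $x\notin V$, then $W=\emptyset$, and so $z_x^{-1}z_xq=q$. Multiplying on the right by $q^{-1}$ and using $z_xe_x=z_x$, we obtain $z_x^{-1}z_x=e_x$. This contradicts \eqref{tau}, so $x\in V$.
\end{proof}

\subsection{Proof of Theorem~\ref{hard}}

By Lemmas~\ref{yes} and~\ref{no}, for either choice of $\mathcal K$,
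\begin{equation}\label{reduction}
S(\Phi)\in\mathcal K\quad\text{if and only if}\quad\Phi\text{ has a solution.}
\end{equation}

Consider a Boolean clause on three distinct variables, and let $\sigma$ be the unique assignment to those variables that falsifies it. Suppose that $K$ contains all sets of size at most two, but does not contain $\dom\sigma$. Then $A_\tau(\sigma)\in K$ if and only if $\tau$ satisfies the clause. We say that $\sigma$ \emph{represents} the clause.

\medskip
(i) Conditions (I1)--(I4) are first order, so a proposed preorder can be checked in polynomial time. By Theorem~\ref{main} and Corollary~\ref{straight}, the problem lies in NP.

Satisfiability of a set of clauses, each on three distinct variables, is NP-complete \cite{GJ}. Given $m$ such clauses on a set $X$ of $n$ variables, let $K$ consist of the subsets of $X$ of size at most two, and let $\CCC$ represent the clauses. Then $S(\Phi)$ has $O(n^2+m)$ elements, and its table can be written down in polynomial time. By \eqref{reduction}, it lies in $\mathcal K$ exactly when the clauses are satisfiable.

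\medskip
(ii) By Theorem~\ref{main} and Corollary~\ref{straight}, the set in question is a projection of a Borel set, so it is analytic. The trees $T\subseteq\N^{<\N}$ having an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}. We reduce this set continuously to ours.

Let $X$ consist of variables $x_{s,k}$, for $s\in\N^{<\N}$ and $k\in\N$, together with two further variables $d,d'$. Put $X_s=\{x_{s,k}:k\in\N\}$. Let $K$ consist of the subsets of $X$ of size at most two and the finite subsets of the sets $X_s$. Write $\varepsilon$ for the empty sequence, and $sk$ for $s$ followed by $k$. For a tree $T$, consider the following requirements on a truth assignment:
\begin{enumerate}[(a)]
\item $x_{\varepsilon,0}$;
\item $\neg x_{s,k}\vee x_{s,k+1}\vee x_{sk,0}$, for all $s$ and $k$;
\item $\neg x_{s,0}$, for all $s\notin T$;
\item for each $s$, only finitely many variables in $X_s$ are true.
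\end{enumerate}
Replace each one-literal clause $\ell$ in (a) and (c) by the four clauses $\ell\vee(\neg)d\vee(\neg)d'$, which together are equivalent to it. Every clause now involves three variables not all in the same $X_s$, so it is represented by a partial map. Let $\CCC_T$ consist of these maps, together with the constant map $X_s\to\{1\}$ for each $s$. The solutions of $\Phi_T=(X,K,\CCC_T)$ are exactly the assignments satisfying (a)--(d).

Suppose that a solution exists. If $x_{s,0}$ is true, then $s\in T$ by (c). By (d) there is a largest $k$ with $x_{s,k}$ true, and then $x_{sk,0}$ is true by (b). Starting from (a), we obtain an infinite branch of $T$.

Conversely, let $\alpha\in\N^{\N}$ be a branch of $T$. Make $x_{s,k}$ true exactly when $s=(\alpha_0,\dots,\alpha_{n-1})$ and $k\leq\alpha_n$ for some $n\geq 0$. Then (a)--(d) hold. So by \eqref{reduction}, $S(\Phi_T)\in\mathcal K$ if and only if $T$ has an infinite branch.

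Each $S(\Phi_T)$ is an infinite subsemigroup of the countable semigroup $S(\Phi_\emptyset)$. Whether a given element belongs to it depends on at most one statement of the form $s\in T$. Enumerate $S(\Phi_\emptyset)$ once and for all, and identify $S(\Phi_T)$ with $\N$ by listing its elements in that order. Each entry of the resulting table is determined by finitely many statements $s\in T$, so the reduction is continuous.

\medskip
(iii) A first-order sentence defines a Borel set of tables. A sentence that begins with universal quantifiers over relations, and is otherwise first order, defines a coanalytic set. There are only countably many such sentences, so any set of them defines a coanalytic set. A complete analytic set is not coanalytic, so (iii) follows from (ii). \qed

\medskip
For straight left I-orders, the number of auxiliary binary relations needed in a first-order characterisation is therefore exactly one. Lemma~\ref{onerel} allows \cite[Theorem 3.7]{GS} to be written in terms of a single equivalence relation, and Theorem~\ref{hard} shows that this last relation cannot be eliminated.

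\section*{Open Question}

The proper inverse monoid in Theorem~\ref{proper} has maximal group image $\Z$, and the construction uses the infinite order of the shift. Can a proper inverse semigroup with finite maximal group image contain a left I-order that is not straight?

\begin{thebibliography}{99}

\bibitem{Clifford} A.~H. Clifford, A class of $d$-simple semigroups, \emph{Amer. J. Math.} 75 (1953), 547--556.

\bibitem{CP} A.~H. Clifford and G.~B. Preston, \emph{The Algebraic Theory of Semigroups}, Vol.~I, American Mathematical Society, 1961.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{G1} N. Ghroda, Primitive inverse semigroups of left I-quotients, arXiv:1005.1954.

\bibitem{G2} N. Ghroda, Bisimple inverse $\omega$-semigroups of left I-quotients, arXiv:1008.3241.

\bibitem{GG} N. Ghroda and V. Gould, Semigroups of inverse quotients, \emph{Period. Math. Hungar.} 65 (2012), 47--73; preprint version arXiv:1003.3640.

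\bibitem{GK} V. Gould and M. Kambites, Faithful functors from cancellative categories to cancellative monoids with an application to abundant semigroups, \emph{Internat. J. Algebra Comput.} 15 (2005), 683--698.

\bibitem{GS} V. Gould and G. Schneider, Semigroups of straight left inverse quotients, \emph{Semigroup Forum} (2022), doi:10.1007/s00233-022-10301-6; arXiv:2205.01405.

\bibitem{Howie} J.~M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{Kechris} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Schein} B.~M. Schein, Subsemigroups of inverse semigroups, \emph{Le Matematiche} 51 (1996), Supplement, 205--227.

\bibitem{Thesis} G. Schneider, \emph{Semigroups of straight I-quotients: a general approach}, PhD thesis, University of York, 2021.

\end{thebibliography}

\end{document}
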